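\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand\R{\mathbb R}
\newcommand\e{\varepsilon}
\newcommand\pa{\partial}
\newcommand\cG{\mathcal G}
\newcommand\cK{\mathcal K}
\newcommand\cD{\mathcal D}
\newcommand\bw{\mathbf w}
\newcommand\nin{\nu^{\rm in}}
\newcommand\nout{\nu^{\rm out}}

\title[Nested Segregated Solutions]{Nested Segregated Solutions to Critical Elliptic Systems without Symmetry ($N\geq5$)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the critical competitive system
\[
-\Delta u_i=\lambda_iu_i+K_i(x)u_i^{2^*-1}+\beta u_{3-i}^{\frac{2^*}2}u_i^{\frac{2^*}2-1},
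\qquad u_i\ge0,\quad i=1,2,
\]
with $N\ge5$ and $\beta<0$. For constant $K_i$ we prove that it has infinitely many solutions in \emph{every} smooth bounded domain, for every $\beta<0$ and all fixed small $\lambda_1,\lambda_2>0$. If $N=5$ and the competition is strong, $\lambda_1$ and $\lambda_2$ may be any positive numbers below the first eigenvalue. In $\R^N$ we obtain the same conclusion for a class of Morse potentials. No symmetry of the domain, of the potentials, or between the two equations is assumed. The solutions are towers of arbitrarily many bubbles whose supports form alternating shells, and their limit is a singular solution of infinite energy. The proof uses dead cores to replace the system exactly by a nearest-neighbour chain, which is reduced by convex minimization, uniformly in its length.
\end{abstract}

\noindent{\small{\bf Keywords:} Critical systems; Sublinear coupling; Dead cores; Bubble towers; Infinitely many solutions.}

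\section{Introduction}

This paper is about the multiplicity of solutions to the critical Schr\"odinger system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=\lambda_1u_1+K_1(x)u_1^{2^*-1}+\beta u_2^{\frac{2^*}2}u_1^{\frac{2^*}2-1},&x\in\Omega,\\[1mm]
-\Delta u_2=\lambda_2u_2+K_2(x)u_2^{2^*-1}+\beta u_1^{\frac{2^*}2}u_2^{\frac{2^*}2-1},&x\in\Omega,\\[1mm]
u_1,u_2\ge0,\quad u_1,u_2\not\equiv0,\quad u_1,u_2\in C_0(\Omega)\cap D_0^{1,2}(\Omega),
\end{cases}
\end{equation}
where $N\ge5$, $2^*=\frac{2N}{N-2}$, $\beta<0$, and $\Omega$ is a smooth bounded domain or $\R^N$. Such systems describe standing waves of coupled Schr\"odinger equations in optics and in the theory of binary condensates. The sign of $\beta$ means that the two species repel each other.

The known infinite families of nonnegative solutions to competitive systems rely largely on symmetry. For the subcritical cubic system, Dancer, Wei and Weth \cite{DWW} used invariance under the exchange of $u_1$ and $u_2$, while Bartsch, Dancer and Wang \cite{BDW} and Terracini and Verzini \cite{TV} used radial symmetry. For critical systems, groups of isometries or of conformal maps were used in \cite{CF,CP}.

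When $N\ge5$ there is a further difficulty, since the coupling exponent $\frac{2^*}2-1$ is less than one. Gao, Guo and Zhang \cite{GGZ} overcame it for $\Omega=\R^N$, $\lambda_i=0$, and radial potentials with local maxima at two different radii. In the spirit of Wei and Yan \cite{WY}, they found infinitely many solutions concentrating on two circles. They also showed that each component has \emph{dead cores}, that is, open sets where it vanishes. Polygonal solutions for constant coefficients were then obtained in \cite{CMP,GGZ3}. Tavares, Verzini and Yu \cite{TVY} proved that dead cores are typical under strong competition.

Much less is known without symmetry. In a general bounded domain, Chen and Zou \cite{CZ} found a least energy solution. Guo and Zhang \cite{GZ} constructed, for small $\lambda_1=\lambda_2$, solutions with one bubble in each component, located at two critical points of the Robin function. Domains with two small holes are treated in \cite{GGZ2}. Towers of bubbles for competitive systems were built by Pistoia, Soave and Tavares \cite{PST}, in symmetric four-dimensional domains with a shrinking hole. We know of no earlier result giving infinitely many solutions of \eqref{sys} in a general domain, or for potentials without symmetry.

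\smallskip
Our purpose is to prove such results. Let $\Lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$.

\begin{Thm}\label{th1}
Let $N\ge5$, let $\Omega\subset\R^N$ be any smooth bounded domain, and let $K_i\equiv\mu_i>0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $\beta<0$ is arbitrary and $\lambda_1,\lambda_2\in(0,\lambda_*)$, where $\lambda_*=\lambda_*(\Omega,\mu_1,\mu_2,\beta)>0$ is small.
\item[(b)] $N=5$, $\lambda_1,\lambda_2\in(0,\Lambda_1(\Omega))$ are arbitrary, and $\beta\le-\beta_*$, where $\beta_*=\beta_*(\Omega,\mu_1,\mu_2,\lambda_1,\lambda_2)$ is large.
\end{enumerate}
Then \eqref{sys} has infinitely many solutions. More precisely, there are solutions $(u_{1,k},u_{2,k})$, $k\ge2$, with
\begin{equation}\label{concl}
\lim_{k\to\infty}\int_\Omega u_{i,k}^{2^*}=+\infty,\qquad
\lim_{k\to\infty}\max_\Omega u_{i,k}=+\infty,\qquad i=1,2.
\end{equation}
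\end{Thm}

All the parameters of the system are fixed here; only $k$ tends to infinity.

We turn to the system studied in \cite{GGZ}. Radial symmetry and the circles of maxima are replaced by a condition at a single point:

\smallskip
\noindent{\bf($\mathbb H$):} $h_1,h_2\in C^2(\R^N)$ are bounded together with their first and second derivatives, the origin is a nondegenerate critical point of both, and $\Delta h_i(0)>0$.

\smallskip
\noindent Set
\[
U(y)=\frac{(N(N-2))^{\frac{N-2}4}}{(1+|y|^2)^{\frac{N-2}2}},\quad
U_{x,\e}=\e^{-\frac{N-2}2}U\Big(\frac{\cdot-x}\e\Big),\quad
\Gamma(x,\e)=\int_{\R^N}h_1U_{x,\e}^{2^*}.
\]

\begin{Thm}\label{th2}
Let $N\ge5$, $\Omega=\R^N$, $\lambda_1=\lambda_2=0$, and let $(\mathbb H)$ hold. Assume one of the following.
\begin{enumerate}
\item[(a)] $\deg(\nabla\Gamma,O,0)\ne0$ for some open set $O\Subset\R^N\times(0,\infty)$, $\beta<0$ is arbitrary, and $K_i=1+\eta h_i$ with $\eta\in(0,\eta_*)$, where $\eta_*=\eta_*(h_1,h_2,\beta)>0$ is small.
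\item[(b)] $N=5$, $K_i=h_i>0$, the equation $-\Delta u=K_1u^{2^*-1}$ has a positive solution $u_0$ which is nondegenerate in $D^{1,2}(\R^5)$, and $\beta\le-\beta_*$, where $\beta_*=\beta_*(h_1,h_2)$ is large.
\end{enumerate}
Then \eqref{sys} has solutions $(u_{1,k},u_{2,k})$, $k\ge2$, satisfying \eqref{concl}.
\end{Thm}

If $h_1=h_2=h$ is a smooth Morse function on $S^N$, then $(\mathbb H)$ holds after a stereographic projection sending a minimum point to the origin. The degree condition in (a) is the classical one for the scalar curvature problem. It holds if $\Delta h\neq0$ at the critical points of $h$ and the sum of $(-1)^{\rm index}$ over those with $\Delta h<0$ differs from $(-1)^N$; see \cite{CY,AGP}. Thus the hypothesis known to give one solution of the scalar equation gives infinitely many solutions of the system.

The solutions have $k$ nested layers, separated by dead cores.

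\begin{Thm}\label{th3}
The solutions in Theorems \ref{th1} and \ref{th2} have the form
\[
u_{1,k}=\sum_{j\le k,\ j\ \rm odd}w_j,\qquad u_{2,k}=\sum_{j\le k,\ j\ \rm even}w_j.
\]
There are points $x_j$, scales $\e_j$, and positive constants $c,C,\tau_j$ independent of $k$, such that:
\begin{enumerate}
\item[(i)] $0\le w_j\le CU_{x_j,\e_j}$, $\int w_j^{2^*}\ge c$, and $w_iw_j\equiv0$ if $|i-j|\ge2$;
\item[(ii)] for $j\ge2$, $\tau_j\le\e_j/\e_{j-1}\le\frac12$, $w_j=0$ outside $B_{\e_{j-1}}(x_j)$, and $w_{j-1}=0$ in $B_{4\e_j}(x_j)$;
\item[(iii)] for $j\ge2$, in the shell $3\e_j\le|x-x_j|\le4\e_j$ the component containing $w_j$ is at least $c\e_j^{-\frac{N-2}2}$ and the other component is zero.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{th4}
Along a subsequence, $(u_{1,k},u_{2,k})$ converges locally uniformly away from one point $x_\infty\in\Omega$ to a distributional solution $(u_1,u_2)$ of the two equations in all of $\Omega$. It satisfies $0\le u_i\le C|x-x_\infty|^{-\frac{N-2}2}$ and $\int u_i^{2^*}=+\infty$, and each component vanishes on infinitely many shells shrinking to $x_\infty$.
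\end{Thm}

For a single equation, towers are known for $N\ge7$; see \cite{CSS,CL,IV,Pre}. In \cite{Pre} the height is fixed before $\lambda\to0$. For $N=4,5,6$ and small $\lambda$ there are no sign-changing towers of two bubbles \cite{IP}. Our towers exist from $N=5$ on. We do not know whether the restrictions on $\lambda_i$, $\eta$ or $\beta$ can be removed. In particular, we do not obtain parts (b) for $N\ge6$.

\smallskip
The proof rests on three ideas. First, the layers $j$ and $j+2$ belong to the same component and would normally attract each other. For $N=5,6$ this attraction would dominate the equation for the scale $\e_{j+2}$. However, layer $j+1$ creates a dead core between them, which removes the attraction \emph{exactly}. We therefore treat the layers as separate unknowns, coupled only to their neighbours, and check afterwards that their sums solve \eqref{sys}. Separate unknowns for the pulses of one component were used for radial solutions in \cite{TV}.

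Second, the non-smooth part of the coupling is monotone. Hence the whole reduction is one strictly convex minimization. We impose a pointwise bound as a constraint and then show that it is inactive. This device comes from the outer problem in \cite{GGZ}.

Third, the force between two layers is computed without locating the free boundary. A layer absorbs its outer neighbour at some total rate $m_j$. Since a Newtonian potential exerts no force on its own source, the force is $m_j$ times an explicit factor. With $t_j=\e_j/\e_{j-1}$, the rate $m_j$ is of order $|\beta|t_j^{N/2}$ up to a logarithm; a logarithm of this kind was found for polygons in \cite{GGZ3}. The rate must balance a term of order $\e_{j-1}^2t_j^2$, which is possible with $t_j$ small because $N/2>2$.

\smallskip
Section \ref{sec2} introduces the chain and its layers. Section \ref{sec3} solves the minimization problem and locates the dead cores. Section \ref{sec4} computes the gradient of the reduced energy, and Section \ref{sec5} proves the theorems. The Appendix contains some elementary tools.

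\section{Preliminaries}\label{sec2}

Throughout,
\[
p=\frac N{N-2}\in(1,2),\quad \kappa=\frac{N-2}2,\quad b=-\beta,\quad 2^\sharp=\frac{2N}{N+2},\quad \langle y\rangle=1+|y|,\quad\|w\|=\|\nabla w\|_{2}.
\]
Functions on $\Omega$ are extended by zero. We call the four cases of Theorems \ref{th1} and \ref{th2} (1a), (1b), (2a), (2b). In (2a) put $\mu_i=1$. In (2b) put $\mu_i=h_i(0)$ and $\eta=1$. In (1a) we assume $\lambda_i\le\Lambda_1(\Omega)/2$. The data $\lambda_j,\mu_j,K_j,h_j$ are extended to all $j\ge1$ with period two.

Let $G$ be the fundamental solution of $-\Delta$. Let $G_\Omega$ and $\cG_j$ be the Green functions of $-\Delta$ and of $L_j=-\Delta-\lambda_j$ in $\Omega$. We write $\cG_j*g$ for the Green potential of $g$. For some $M_0\ge1$ we have the standard bounds
\begin{equation}\label{green}
G_\Omega(x,z)\le\cG_j(x,z)\le M_0G(x-z),\qquad|\nabla_xG_\Omega|+|\nabla_x\cG_j|\le M_0|x-z|^{1-N}.
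\end{equation}
They are invariant under rescaling.

\subsection{The Chain System}
For $\bw=(w_1,\dots,w_k)\in D_0^{1,2}(\Omega)^k$ define
\[
I_j(w)=\frac12\int\big(|\nabla w|^2-\lambda_jw^2\big)-\frac1{2p}\int K_j(w^+)^{2p},\qquad
J(\bw)=\sum_{j=1}^kI_j(w_j)+\frac bp\sum_{j=2}^k\int(w_{j-1}^+w_j^+)^p .
\]
The functional $J$ is $C^1$, and its critical points solve
\begin{equation}\label{chain}
L_jw_j=K_j(w_j^+)^{2p-1}-\nout_j-\nin_j,\qquad j=1,\dots,k,
\end{equation}
where, with $w_0=w_{k+1}=0$,
\[
\nout_j=b(w_j^+)^{p-1}(w_{j-1}^+)^p,\qquad\nin_j=b(w_j^+)^{p-1}(w_{j+1}^+)^p.
\]

Each layer has a centre $x_j$ and a scale $\e_j$. To work \emph{in the units of layer $j$} means to use $y=(x-x_j)/\e_j\in\Omega_j$, to multiply functions by $\e_j^\kappa$, and to multiply right-hand sides by $\e_j^{\kappa+2}$. In these units $w_j$ is denoted by $W_j$. The other objects keep their names, so that $L_j=-\Delta-\lambda_j\e_j^2$. For $j\ge2$ put
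\[
t_j=\frac{\e_j}{\e_{j-1}},\qquad\zeta_j=\frac{x_j-x_{j-1}}{\e_{j-1}}.
\]

\subsection{Bubble Layers and the Ground Layer}
In its own units each layer has a profile $V_j$, finitely many functions $Z_l$ with $|Z_l|\le CU^{2p-1}$, numbers $\bar c_{jl}$, and a source $\bar g_j$.

All layers with $j\ge2$, and the first layer in cases (a), are \emph{bubble layers}. Their parameters are $(\alpha_j,x_j,\e_j)$, with $\alpha_j$ close to $\bar\alpha_j=\mu_j^{-\frac{N-2}4}$. We take $V_j=\alpha_jU$ and
\[
Z_0=U^{2p-1},\quad Z_l=U^{2p-2}\pa_lU\ \ (1\le l\le N),\quad Z_{N+1}=U^{2p-2}(\kappa U+y\cdot\nabla U),
\]
\[
\bar c_{j0}=\alpha_j-\mu_j\alpha_j^{2p-1},\quad\bar c_{jl}=0\ \ (l\ge1),\quad
\bar g_j=\mu_jV_j^{2p-1}+\sum_l\bar c_{jl}Z_l=\alpha_jU^{2p-1}.
\]

In cases (b) the first layer is a \emph{ground layer}, with $x_1=0$ and $\e_1=1$. In (2b) let $\mathcal S=\{u_0\}$; then $u_0$ is comparable to $U$, by elliptic regularity on the sphere. In (1b) let $\mathcal S$ be the set of positive least energy critical points of $I_1$. By \cite{BN} this set is nonempty and compact in $H^1_0(\Omega)$, hence in $C^1(\overline\Omega)$, and its elements minimize $I_1$ on the Nehari manifold.

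Fix $M\ge4M_0\max_j\bar\alpha_j$. In cases (b) we also require $u\le\frac M4U$ for $u\in\mathcal S$. Let $e_1>0,e_2,\dots$ be the eigenfunctions of $-\Delta e=\Lambda U^{2p-2}e$ in $D^{1,2}_0(\Omega)$, orthonormal in $L^2(U^{2p-2})$. For the ground layer set
\[
Z_l=U^{2p-2}e_l\quad(1\le l\le n),\qquad\Pi w=\Big(\int wZ_l\Big)_{l\le n}\in\R^n.
\]
Since $U$ is bounded below on bounded sets, we can fix $n$ so large that
\begin{equation}\label{galerkin}
I_1''(w)[\psi,\psi]\ge\tfrac12\|\psi\|^2\qquad\text{if }w\le MU\text{ and }\Pi\psi=0.
\end{equation}
This gives a reduction of the type introduced in \cite{AZ}.

\begin{Lem}\label{ground}
There are a neighbourhood $Y$ of $\Pi\mathcal S$ and smooth maps $Y\ni a\mapsto v_a,\ \bar c(a)$ such that $v_{\Pi u}=u$ for $u\in\mathcal S$, and
\[
ce_1\le v_a\le\tfrac M2U,\qquad\Pi v_a=a,\qquad L_1v_a=K_1v_a^{2p-1}+\sum_l\bar c_l(a)Z_l.
\]
The function $v_a$ minimizes $I_1$ on $\{w\le MU,\ \Pi w=a\}$. The function $f(a)=I_1(v_a)$ is smooth and $\nabla f=\bar c$. In (1b), $v_a$ is continuous in $a$ with values in $C^1(\overline\Omega)$.
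\end{Lem}

\begin{proof}
Let $\mathcal Y=e_1L^\infty(\Omega)$. The map
\[
(w,c)\mapsto\Big(w-\cG_1*\big(K_1w^{2p-1}+\textstyle\sum_lc_lZ_l\big),\ \Pi w\Big)
\]
is smooth on the open subset of $\mathcal Y\times\R^n$ where $\inf w/e_1>0$. Its derivative at $(u,0)$, $u\in\mathcal S$, is a compact perturbation of the identity, and is injective by \eqref{galerkin}. The inverse function theorem gives local branches. By \eqref{galerkin}, $I_1$ is strictly convex on $\{w\le MU,\ \Pi w=a\}$. So each branch consists of the unique minimizers, and the branches agree. The remaining claims follow from the equation.
\end{proof}

The ground layer has the parameter $a$. We take $V_1=v_a$, $\bar c_{1l}=\bar c_l(a)$ and $\bar g_1=L_1v_a$.

\subsection{Admissible Parameters}
Let $q$ be the collection of all parameters. Given small $\sigma,\tau>0$, we call $q$ \emph{admissible} if the following hold.
\begin{itemize}
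\item $|\alpha_j-\bar\alpha_j|\le\sigma$ for the bubble layers, $t_j\le\tau$ for $j\ge2$, and $|\zeta_j|\le1$ for $j\ge3$.
\item $\zeta_2$ lies in a fixed compact set, which in (1b) is contained in $\Omega$.
\item In (1a), $\e_1\le\tau$ and $x_1$ lies in a fixed compact subset of $\Omega$. In (2a), $(x_1,\e_1)\in\overline O$. In cases (b), $a$ lies in a fixed compact subset of $Y$.
\item In (2a) and (2b), $|x_j|\le\e_j$ for $j\ge2$.
\end{itemize}
In cases (a), $b$ is fixed and we assume $\lambda_i,\eta\le\tau$. In cases (b) we take $b=\tau^{-2/3}$.

The symbol $o(1)$ always refers to $\tau\to0$ and is \emph{uniform in $k$, $j$ and $q$}. The constants $c,C$ do not depend on $k,j,q,\tau$. In cases (a) this uniformity includes $\lambda_i$ and $\eta$. In every case
\[
b\ge c,\qquad\vartheta_j:=b\,t_j\log(1/t_j)=o(1).
\]
For a bubble layer, $\Omega_j$ exhausts $\R^N$ and $K_j(x_j+\e_jy)\to\mu_j$ locally uniformly. If $\Omega$ is bounded, the centres of the bubble layers stay away from $\pa\Omega$.

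For $r>0$ define the closed convex sets
\[
\cK_j=\Big\{W\in D^{1,2}_0(\Omega_j):\ \int(W-V_j)Z_l=0\ \text{for all }l,\quad W\le MU,\quad\|W-V_j\|\le r\Big\}.
\]
Let $\cK(q)$ be the set of all $\bw$ such that $W_j\in\cK_j$ for every $j$.

\begin{Lem}\label{coer}
We can fix $r>0$ and $0<\sigma\le\frac13\min_j\bar\alpha_j$ so that, for small $\tau$,
\[
\langle I_j'(W)-I_j'(\widetilde W),W-\widetilde W\rangle\ge c\|W-\widetilde W\|^2\qquad\text{for all }W,\widetilde W\in\cK_j .
\]
\end{Lem}

\begin{proof}
For the ground layer this follows from \eqref{galerkin}. For a bubble layer, $K_j(W^+)^{2p-2}$ is close to $U^{2p-2}$ in $L^{N/2}$ when $r,\sigma,\tau$ are small. So it suffices to bound from below
\[
\|\psi\|^2-\lambda_j\int\psi^2-(2p-1)\int U_{x_j,\e_j}^{2p-2}\psi^2,
\]
where $\psi\in D^{1,2}_0(\Omega)$, $\|\psi\|=1$, and the rescaling of $\psi$ is orthogonal to all $Z_l$. By \cite{Rey,BE},
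\[
(2p-1)\int U^{2p-2}\Psi^2\le\frac N{N+4}\|\Psi\|^2\qquad\text{if }\Psi\in D^{1,2}(\R^N)\text{ and }\int\Psi Z_l=0\text{ for all }l.
\]
This settles the case $\Omega=\R^N$. If $\Omega$ is bounded, take any sequence with $\tau\to0$. Let $\psi_0$ and $\Psi$ be weak limits of the functions $\psi$ and of their rescalings. Since $\e_j\to0$, we have $\|\psi_0\|^2+\|\Psi\|^2\le1$. The lower limit of the form is therefore at least
\[
1-\frac{\limsup\lambda_j}{\Lambda_1(\Omega)}\|\psi_0\|^2-\frac N{N+4}\|\Psi\|^2\ge c.\qedhere
\]
\end{proof}

Let $\bw\in\cK(q)$. In the units of layer $j$, the constraints $W_i\le MU$ give
\begin{equation}\label{nu}
0\le\nout_j\le\frac{Cb\,t_j^{N/2}}{\langle y\rangle^{2}\langle t_jy\rangle^{N}},\qquad
0\le\nin_j\le\frac{Cb\,t_{j+1}^{N/2}}{\langle y\rangle^{2}(t_{j+1}+|y-\zeta_{j+1}|)^{N}}.
\end{equation}
By Lemma \ref{A1},
\begin{equation}\label{nu2}
\begin{gathered}
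\|\nout_j\|_{2^\sharp}+\|\nin_j\|_{2^\sharp}=o(1),\qquad
b\big\|(U_{x_{j-1},\e_{j-1}}U_{x_j,\e_j})^{p-1}\big\|_{N/2}=o(1),\\
G*\nout_j\le C\vartheta_jt_j^\kappa,\qquad
G*\nin_j\le C\vartheta_{j+1}t_{j+1}^\kappa|y-\zeta_{j+1}|^{2-N}.
\end{gathered}
\end{equation}

\section{Minimization Problem}\label{sec3}

\subsection{The Minimizer}

\begin{Prop}\label{min}
Let $\tau$ be small and $q$ admissible. Then $J$ is strongly convex on $\cK(q)$ and has a unique minimizer $\bw(q)$ there. There are numbers $c_{jl}$ such that, in the units of layer $j$,
\begin{equation}\label{EL}
L_jW_j=g_j-\nout_j-\nin_j,\qquad g_j:=K_j(W_j^+)^{2p-1}+\sum_lc_{jl}Z_l .
\end{equation}
Moreover,
\[
\|W_j-V_j\|=o(1),\qquad c_{jl}=\bar c_{jl}+o(1),\qquad W_j\le\tfrac34MU,\qquad|W_j|\le\cG_j*|g_j|\le CU,
\]
and $\varrho_j=(g_j-\bar g_j)1_{\Omega_j}$ satisfies $|\varrho_j|\le CU^{2p-1}$ and $\|\varrho_j\|_{2^\sharp}=o(1)$.
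\end{Prop}

\begin{proof}
(i) \emph{Convexity.} Let $s,\tilde s\le A$ and $z,\tilde z\le B$, with $A,B>0$. Since $s\mapsto(s^+)^{p-1}$ is nondecreasing,
\begin{align*}
\big[(s^+)^{p-1}(z^+)^p-(\tilde s^+)^{p-1}(\tilde z^+)^p\big](s-\tilde s)
&\ge(\tilde s^+)^{p-1}\big[(z^+)^p-(\tilde z^+)^p\big](s-\tilde s)\\
&\ge-p(AB)^{p-1}|z-\tilde z||s-\tilde s|.
\end{align*}
Let $\bw,\tilde\bw\in\cK(q)$ and $d_j=\|w_j-\tilde w_j\|$. By Lemma \ref{coer}, H\"older's inequality and \eqref{nu2},
\[
\langle J'(\bw)-J'(\tilde\bw),\bw-\tilde\bw\rangle\ge c\sum_jd_j^2-o(1)\sum_jd_{j-1}d_j\ge\frac c2\sum_jd_j^2.
\]

Fix smooth compactly supported functions $\psi_l$ with $\int\psi_lZ_m=\delta_{lm}$. For the ground layer we take their supports in $\Omega$. There is $\widehat W\in\cK_j$ with
\[
\widehat W\le\tfrac12MU,\qquad\|\widehat W-V_j\|=o(1),\qquad I_j'(\widehat W)=\sum_l\bar c_{jl}Z_l+o(1)\ \text{ in the dual norm}.
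\]
Indeed, for the ground layer take $v_a$. For a bubble layer, cut off $\alpha_jU$ at a large radius and correct the constraints with the $\psi_l$. The term $\lambda_j\widehat w$ has dual norm $O(\e_j)$, because $U\in L^2$. In particular $\cK(q)\ne\emptyset$, so there is a unique minimizer.

(ii) \emph{Closeness.} Write $W=W_j$, $\nu=\nout_j+\nin_j$ and $\ell=I_j'(W)+\nu$. Minimality gives $\langle\ell,\widehat W-W\rangle\ge0$. Since $W-\widehat W$ is orthogonal to all $Z_l$, Lemma \ref{coer} and \eqref{nu2} yield
\[
c\|W-\widehat W\|^2\le-\langle I_j'(\widehat W)+\nu,W-\widehat W\rangle=o(1)\|W-\widehat W\|.
\]
Hence $\|W-V_j\|=o(1)$, the constraint involving $r$ is inactive, and $\ell=\sum_l\bar c_{jl}Z_l+o(1)$.

(iii) \emph{Multipliers.} There is a fixed $s_0>0$ such that $\widehat W+\sum_ls_l\psi_l\le MU$ whenever $|s_l|\le s_0$. The multiplier rule on a convex set therefore gives numbers $c_{jl}$ with
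\begin{equation}\label{VI}
\Big\langle\ell-\sum_lc_{jl}Z_l,\widetilde W-W\Big\rangle\ge0\qquad\text{for all }\widetilde W\in D^{1,2}_0(\Omega_j),\ \widetilde W\le MU .
\end{equation}
The choice $\widetilde W=\widehat W\pm s_0\psi_l$ gives $c_{jl}=\bar c_{jl}+o(1)$. The bounds on $\varrho_j$ follow.

(iv) \emph{The obstacle is inactive.} Taking $\widetilde W=W-\psi$ with $\psi\ge0$ in \eqref{VI}, we get $L_jW\le g_j$. We have $\cG_j*\bar g_j\le\frac12MU$, by \eqref{green} for a bubble layer and by Lemma \ref{ground} for the ground layer. Hence, by Lemma \ref{A2},
\[
W\le\cG_j*\bar g_j+M_0G*|\varrho_j|\le\tfrac34MU .
\]
So every small compactly supported smooth variation is allowed in \eqref{VI}, and \eqref{EL} follows. Finally, $\nu\ge0$ and $\nu=0$ where $W\le0$. Kato's inequality gives $L_j|W|\le|g_j|$, whence the last bound.
\end{proof}

\subsection{Estimates for the Minimizer}
From now on $\bw=\bw(q)$. For $j\ge2$ define the \emph{absorption rate}
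\[
m_j=\int\nin_{j-1}\,dy\qquad\text{(in the units of layer $j-1$)}.
\]
Fix $\delta\in(0,1]$. In (1b) we also require $2\delta<\operatorname{dist}(\zeta_2,\pa\Omega)$ for all admissible $\zeta_2$. In the units of layer $j$ set $\nu^0_j=\nin_j1_{B_\delta(\zeta_{j+1})}$. Statements about layer $k+1$ are void.

\begin{Lem}\label{est}
The following hold.
\begin{enumerate}
\item[(i)] $W_j+G*\nu_j^0=V_j+o(1)$ in $C^1$ on each fixed compact subset of $\Omega_j$. Also $|\nabla W_j|\le C$ in $\Omega_j\setminus B_\delta(\zeta_{j+1})$.
\item[(ii)] Let $j\ge2$ and $L>1$. If $\tau\le\tau(L)$, then $W_j\ge cU$ for $2\le|y|\le Lt_j^{-1/2}$, with $c$ independent of $L$.
\item[(iii)] For $j\ge2$, $\ b\,t_j^{N/2}=o(m_j)$ and $m_j\le Cb\,t_j^{N/2}\log(1/t_j)$.
\item[(iv)] If $\Omega$ is bounded, every bubble layer satisfies $|\pa_nw_j|\le C\e_j^\kappa$ on $\pa\Omega$. In (1a), with $A_0=\int U^{2p-1}$,
\[
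\pa_nw_1=\e_1^\kappa\big(\alpha_1A_0\,\pa_nG_\Omega(\cdot,x_1)+o(1)\big)\quad\text{uniformly on }\pa\Omega.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(i) The function $\Phi=W_j+G*\nu_j^0-V_j$ is $o(1)$ in $L^{2p}$, by Proposition \ref{min} and \eqref{nu2}. For a bubble layer,
\[
-\Delta\Phi=\lambda_j\e_j^2W_j+\varrho_j-\nout_j-(\nin_j-\nu_j^0).
\]
For the ground layer the first term is replaced by $\lambda_1(W_1-V_1)$. The right side is bounded by \eqref{nu}, and it is $o(1)$ in $L^{2^\sharp}_{\rm loc}$. So it is $o(1)$ in $L^{2N}_{\rm loc}$, and interior estimates give the first claim.

For the second claim, \eqref{green} gives $|\nabla W_j|\le C|\cdot|^{1-N}*(U+\nout_j+\nin_j)$. By \eqref{nu}, the density is at most $C\langle y\rangle^{-2}$ outside $B_{\delta/2}(\zeta_{j+1})$, and it has bounded mass in that ball.

(ii) In the original variables this range lies in a ball of radius $o(1)$ about $x_j$. There $\cG_j\ge\frac12G$, so $\cG_j*\bar g_j\ge cU$. By \eqref{EL}, Lemma \ref{A2}, \eqref{nu2} and $|\zeta_{j+1}|\le1$,
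\[
W_j\ge cU-M_0G*(|\varrho_j|+\nout_j+\nin_j)\ge(c-o(1))U-C\vartheta_jt_j^\kappa .
\]
In our range $U\ge cL^{2-N}t_j^\kappa$. Since $\vartheta_j=o(1)$, the claim follows.

(iii) The upper bound follows from \eqref{nu}. In the units of layer $j-1$ consider the shell $\sqrt{t_j}\le|y-\zeta_j|\le L\sqrt{t_j}$. There, by (i) and \eqref{nu2},
\[
W_{j-1}\ge V_{j-1}-o(1)-C\vartheta_j\ge c.
\]
By (ii), layer $j$ is at least $ct_j^\kappa|y-\zeta_j|^{2-N}$ in this shell. Thus $m_j\ge cb\,t_j^{N/2}\log L$ for $\tau\le\tau(L)$, and $L$ is arbitrary.

(iv) The first bound follows from $|w_j|\le C\,\cG_j*U_{x_j,\e_j}^{2p-1}$ and \eqref{green}. In (1a), \eqref{EL} gives
\[
-\e_1^{-\kappa}\Delta w_1=\alpha_1\e_1^{-N}U^{2p-1}\Big(\frac{x-x_1}{\e_1}\Big)+\mathcal E .
\]
Here $\|\mathcal E\|_1\le C\lambda_1+\|\varrho_1\|_1+m_2=o(1)$, by Lemma \ref{A2} and (iii). At a fixed distance from $x_1$ we have $|\mathcal E|\le C(\lambda_1+\e_1^2)=o(1)$. Green's formula gives the expansion.
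\end{proof}

\subsection{Dead Cores and Decoupling}

\begin{Prop}\label{dead}
Let $\tau$ be small, and suppose that all $c_{jl}$ vanish. Then $w_j\ge0$, and for $j\ge2$
\begin{equation}\label{supp}
w_j=0\ \text{ outside }B_{\delta\e_{j-1}/2}(x_j),\qquad w_{j-1}=0\ \text{ in }B_{4\e_j}(x_j).
\end{equation}
Moreover $w_iw_j\equiv0$ for $|i-j|\ge2$, and $u_1=\sum_{j\ \rm odd}w_j$, $u_2=\sum_{j\ \rm even}w_j$ solve \eqref{sys}.
\end{Prop}

\begin{proof}
Now $\bw$ solves \eqref{chain}. Testing with $w_j^-$ shows that $w_j\ge0$.

Work in the units of layer $j-1$, in the annulus $\delta/4<|y-\zeta_j|<\delta$. There $W_{j-1}\ge c$, by Lemma \ref{est}(i) and \eqref{nu2}. Layer $j$, which we call $v$ in these units, satisfies $v\le Ct_j^\kappa=o(1)$. Since $p<2$ and $b\ge c$,
\[
-\Delta v\le Cv-cb\,v^{p-1}\le-c'v^{p-1}.
\]
By Lemma \ref{A3}, $v=0$ on the sphere $|y-\zeta_j|=\delta/2$. Let $z$ be the restriction of $w_j$ to the exterior of this sphere. Then $z\in D^{1,2}_0(\Omega)$, and $\|z\|_{2p}=o(1)$ because $W_j\le CU$. Testing \eqref{chain} with $z$ gives
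\[
c\|z\|^2\le C\|z\|_{2p}^{2p}=o(1)\|z\|^2.
\]
So $z=0$, which is the first claim in \eqref{supp}.

Next work in the units of layer $j$, in the annulus $3<|y|<5$. There $W_j\ge c$ by Lemma \ref{est}(ii), while layer $j-1$ is at most $Ct_j^\kappa$. As before, layer $j-1$ vanishes on $|y|=4$. Its restriction to $|y|<4$ is $o(1)$ in $L^{2p}$, and hence is zero. This proves \eqref{supp}.

If $i>j\ge2$, then $|x_i-x_j|\le\e_j+\e_{j+1}+\dots\le2\e_j$. So, by \eqref{supp},
\begin{equation}\label{nest}
\operatorname{supp}w_i\subset B_{3\e_j}(x_j)\subset\{w_{j-1}=0\}.
\end{equation}
Thus at each point at most two layers are positive, and they are consecutive. Summing \eqref{chain} over odd $j$ and over even $j$ gives \eqref{sys}.
\end{proof}

\section{Reduction}\label{sec4}

Define the reduced energy $F(q)=J(\bw(q))$. To a vector field $X(x)=e+s(x-z)$, with $e,z\in\R^N$ and $s\in\R$, associate the operator $\cD w=X\cdot\nabla w+\kappa sw$. For a bubble layer $j$, let $\pa_{X,j}$ be the derivative in the direction $\dot x_j=X(x_j)$, $\dot\e_j=s\e_j$, with all other centres, scales and amplitudes fixed. In the original variables put
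\begin{align*}
B_j(X)&=\frac12\int_{\pa\Omega}|\pa_nw_j|^2X\cdot n-s\lambda_j\int w_j^2-\frac1{2p}\int(X\cdot\nabla K_j)(w_j^+)^{2p},\\
T_j(X)&=\int\nin_{j-1}\,\cD w_{j-1}\quad(2\le j\le k),\qquad T_1=T_{k+1}=0 .
\end{align*}
The boundary integral is absent if $\Omega=\R^N$.

\begin{Lem}\label{grad}
The function $F$ is $C^1$. If $dF(q)=0$, then all $c_{jl}$ vanish. Moreover,
\begin{gather}
\pa_{\alpha_j}F=(\alpha_j-\mu_j\alpha_j^{2p-1})\int U^{2p}+o(1),\qquad\nabla_aF=\nabla f(a)+o(1),\label{da}\\
\pa_{X,j}F=B_j(X)+T_j(X)-T_{j+1}(X).\label{dX}
\end{gather}
\end{Lem}

\begin{proof}
(i) In the original variables the linear constraints read $\mathcal C_{jl}(q,w_j)=0$, where $\mathcal C_{jl}=\int(W_j-V_j)Z_l$ is $C^1$ in $(q,w_j)$ and affine in $w_j$. Fix $k$ and $q$, and let $q'$ be close to $q$. Define $\bw'$ by
\[
w_j'=w_j(q)-\sum_l\mathcal C_{jl}(q',w_j(q))\,\psi_{jl},
\]
where $\psi_{jl}$ is $\psi_l$ placed at the centre and scale given by $q'$. By Proposition \ref{min}, the inequality constraints hold at $\bw(q)$ with a uniform margin. Also $U_{x_j',\e_j'}/U_{x_j,\e_j}\to1$ uniformly as $q'\to q$. Hence $\bw'\in\cK(q')$, and by \eqref{EL}, as $q'\to q$,
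\[
F(q')\le J(\bw')=F(q)-\sum_{j,l}c_{jl}(q)\,\pa_q\mathcal C_{jl}(q,w_j(q))\cdot(q'-q)+o(|q'-q|).
\]
The same comparison can be made with $q$ and $q'$ exchanged. It follows first that $F$ is continuous. Then strong convexity gives $\|\bw(q')-\bw'\|^2\le C(J(\bw')-F(q'))\to0$, so $\bw(q)$ and $c_{jl}(q)$ are continuous. The two comparisons now show that $F\in C^1$ and
\[
dF=-\sum_{j,l}c_{jl}\,\pa_q\mathcal C_{jl}.
\]

(ii) In particular $\pa_{\alpha_j}F=c_{j0}\int U^{2p}$ and $\nabla_aF=(c_{1l})_l$, which gives \eqref{da}. An integration by parts gives
\begin{equation}\label{mult}
\pa_{X,j}F=-\sum_lc_{jl}\int Z_l\,\cD w_j .
\end{equation}
In the units of layer $j$, let $X$ run through the $N$ translations and the dilation about the origin. The resulting matrix $(\int Z_l\cD W_j)_{l\ge1}$ differs by $o(1)$ from the invertible diagonal matrix $(\alpha_j\int Z_l\cD U)_{l\ge1}$. So $dF=0$ forces all $c_{jl}$ to vanish.

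(iii) Substitute \eqref{EL} for $\sum_lc_{jl}Z_l$ in \eqref{mult}, and use the Pohozaev identities
\begin{gather*}
\int\Delta w\,\cD w=\frac12\int_{\pa\Omega}|\pa_nw|^2X\cdot n,\qquad\int w\,\cD w=-s\int w^2,\\
\int K(w^+)^{2p-1}\cD w=-\frac1{2p}\int(X\cdot\nabla K)(w^+)^{2p}.
\end{gather*}
In $\R^N$ they are justified because $|W_j|\le CU$, $\nabla W_j\in L^2\cap L^\infty$, and the right side of \eqref{EL} is $O(|y|^{-N-2})$. We obtain
\[
\pa_{X,j}F=B_j(X)-\int\nout_j\cD w_j-T_{j+1}(X).
\]
Since $2\kappa p=N$,
\[
\int\nout_j\cD w_j+\int\nin_{j-1}\cD w_{j-1}=\frac bp\int\operatorname{div}\big((w_{j-1}^+w_j^+)^pX\big)=0 .
\]
This proves \eqref{dX}.
\end{proof}

The sum of \eqref{dX} over the inner layers telescopes:
\begin{equation}\label{tail}
\sum_{i\ge j}\pa_{X,i}F=T_j(X)+\sum_{i\ge j}B_i(X).
\end{equation}
This identity contains no term from the interactions of layers $1,\dots,j-1$ with one another, which may be far larger. It remains to compute $T_j$.

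\begin{Lem}\label{force}
For $j\ge2$ and every unit vector $e$,
\[
T_j(x-x_j)=m_j\big(\kappa V_{j-1}(\zeta_j)+o(1)\big),\qquad
T_j(\e_{j-1}e)=m_j\big(e\cdot\nabla V_{j-1}(\zeta_j)+o(1)\big).
\]
\end{Lem}

\begin{proof}
Work in the units of layer $j-1$, and drop the indices. The two quantities are $\int\nin\cD W$, with $\cD=\kappa+(y-\zeta)\cdot\nabla$ or $\cD=e\cdot\nabla$. By \eqref{nu} and Lemma \ref{est}(iii),
\begin{equation}\label{conc}
\int(\nin-\nu^0)\langle y\rangle+\int\nu^0|y-\zeta|\le Cb\,t^{N/2}=o(m).
\end{equation}
Since $W$ and $\nabla W$ are bounded outside $B_\delta(\zeta)$, we may replace $\nin$ by $\nu^0$, with an error $o(m)$.

Next, $\nabla G$ is odd and $z\cdot\nabla G(z)=-2\kappa G(z)$. Symmetrizing the double integrals, we find
\[
\int\nu^0\,\nabla(G*\nu^0)=0,\qquad
\int\nu^0\,(y-\zeta)\cdot\nabla(G*\nu^0)=-\kappa\int\nu^0\,(G*\nu^0).
\]
Thus $\int\nu^0\cD(G*\nu^0)=0$ for both choices of $\cD$. By Lemma \ref{est}(i),
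\[
\int\nu^0\cD W=\int\nu^0\cD(W+G*\nu^0)=\int\nu^0\cD V+o(m).
\]
The function $\cD V$ is uniformly Lipschitz in $B_\delta(\zeta)$. By \eqref{conc}, the last integral equals $m\,\cD V(\zeta)+o(m)$.
\end{proof}

\section{Proof of Main Theorems}\label{sec5}

By Lemma \ref{grad} and Proposition \ref{dead}, a critical point of $F$ gives a solution of \eqref{sys}. We find one for each $k\ge2$. No choice of constants below depends on $k$.

For a bubble layer, \eqref{da} shows that, for small $\tau$,
\begin{equation}\label{aface}
\pm\pa_{\alpha_j}F<0\qquad\text{at }\alpha_j=\bar\alpha_j\pm\sigma .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{th1}}]
For $j\ge2$ use the coordinates $(\alpha_j,t_j,\zeta_j)$. Varying $t_j$ dilates all layers $i\ge j$ about $x_j$, and varying $\zeta_j$ translates them. By Lemma \ref{est}(iii), (iv), the boundary terms in \eqref{tail} are $O(\e_j^{N-2})=O(t_j^{N-2})=o(m_j)$. Hence Lemma \ref{force} gives
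\begin{align}
t_j\pa_{t_j}F&=m_j\big(\kappa V_{j-1}(\zeta_j)+o(1)\big)-E_j,\qquad E_j:=\sum_{i\ge j}\lambda_i\int w_i^2,\label{dt}\\
\nabla_{\zeta_j}F&=m_j\big(\nabla V_{j-1}(\zeta_j)+o(1)\big).\label{dz}
\end{align}
Since $U\in L^2$, Proposition \ref{min} shows that for every bubble layer
\begin{equation}\label{Ej}
c\lambda_j\e_j^2\le E_j\le C\max\{\lambda_1,\lambda_2\}\,\e_j^2 .
\end{equation}

\smallskip\noindent\emph{Case (a).} Let $\mathcal R(x)=H(x,x)$ be the Robin function, where $G_\Omega=G-H$. It is smooth and positive, and tends to $+\infty$ at $\pa\Omega$. Let $x_1$ range over a nonempty regular sublevel set $\mathcal P=\{\mathcal R\le R_0\}$, and let $|\zeta_j|\le1$ for all $j\ge2$. We use the identities (see \cite{BP,Rey})
\[
\int_{\pa\Omega}|\pa_nG_\Omega(\cdot,x_1)|^2(x-x_1)\cdot n=(N-2)\mathcal R(x_1),\qquad
\int_{\pa\Omega}|\pa_nG_\Omega(\cdot,x_1)|^2n=\nabla\mathcal R(x_1).
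\]
Together with \eqref{tail} for $j=1$ and Lemma \ref{est}(iv), they give
\begin{align}
\e_1\pa_{\e_1}F&=\tfrac12\alpha_1^2A_0^2\,\e_1^{N-2}\big((N-2)\mathcal R(x_1)+o(1)\big)-E_1,\label{de1}\\
\nabla_{x_1}F&=\tfrac12\alpha_1^2A_0^2\,\e_1^{N-2}\big(\nabla\mathcal R(x_1)+o(1)\big).\label{dx1}
\end{align}
Write $t_1=\e_1$. We choose the constants in three steps.

First fix $\tau$ so small that \eqref{aface} holds, that $m_j\ge b\,t_j^{N/2}$, and that the brackets in \eqref{dt} and \eqref{de1} lie between two positive constants. By \eqref{dz} and \eqref{dx1} we may also assume that $\zeta_j\cdot\nabla_{\zeta_j}F<0$ for $|\zeta_j|=1$, and that $\nabla\mathcal R\cdot\nabla_{x_1}F>0$ for $x_1\in\pa\mathcal P$.

Next choose $\lambda_*\le\tau$ so that $\lambda_*\tau^2$ is much smaller than $\min\{b\tau^{N/2},\tau^{N-2}\}$. By \eqref{Ej}, $\pa_{t_j}F>0$ at $t_j=\tau$ for every $j\ge1$.

Finally, given $\lambda_1,\lambda_2\in(0,\lambda_*)$, choose $\tau_1,\tau_2,\ldots\in(0,\tau)$ successively so that
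\begin{equation}\label{tauj}
C\tau_1^{N-2}<c\lambda_1\tau_1^2,\qquad
Cb\,\tau_j^{N/2}\log(1/\tau_j)<c\lambda_j(\tau_1\cdots\tau_j)^2\quad(j\ge2).
\end{equation}
This is possible because $N\ge5$. Let every $t_i$ range over $[\tau_i,\tau]$. By Lemma \ref{est}(iii) and \eqref{Ej}, $\pa_{t_j}F<0$ at $t_j=\tau_j$.

Lemma \ref{A4} now gives a critical point of $F$, with
\[
\mathcal M^+=\mathcal P\times\prod_{j\ge1}[\tau_j,\tau],\qquad
\mathcal M^-=\prod_{j\ge1}[\bar\alpha_j-\sigma,\bar\alpha_j+\sigma]\times\prod_{j\ge2}\overline{B_1}.
\]

\smallskip\noindent\emph{Case (b).} We first choose the range of $a$. Let $f_0$ be the value of $I_1$ on $\mathcal S$. If $u\in\mathcal S$ and $a=\Pi u$, then $\nabla f(a)=0$. Also $f(sa)\le I_1(su)$ for $s$ near $1$, with equality at $s=1$. Therefore
\[
f''(a)[a,a]\le I_1''(u)[u,u]<0.
\]
After shrinking $Y$, the set $\mathcal N=\{a\in Y:\nabla f(a)\cdot a=0\}$ is a smooth hypersurface, transversal to the rays, on which $f''(a)[a,a]<0$.

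For $a\in\mathcal N$ we have $\langle I_1'(v_a),v_a\rangle=\nabla f(a)\cdot a=0$, so $v_a$ lies on the Nehari manifold. Hence $f\ge f_0$ on $\mathcal N$, with equality exactly on $\Pi\mathcal S$. Let $Y'\subset Y$ be a compact neighbourhood of $\Pi\mathcal S$. By Sard's theorem, $f|_{\mathcal N}$ has a regular value $f_1>f_0$ smaller than all values of $f$ on $\mathcal N\cap\pa Y'$. Then
\[
\mathcal P=\mathcal N\cap Y'\cap\{f\le f_1\}
\]
is a compact smooth manifold with boundary.

Write $a=s\omega$ with $\omega\in\mathcal P$ and $|s-1|\le\sigma_1$. These are local coordinates. For a small fixed $\sigma_1$, the function $f(s\omega)$ has negative outward derivative at $s=1\pm\sigma_1$, and positive outward derivative at $\omega\in\pa\mathcal P$. By \eqref{da}, the same holds for $F$ when $\tau$ is small.

By Hopf's lemma and compactness in $C^1(\overline\Omega)$, there is a smooth domain $\Omega'\Subset\Omega$ such that $\pa_nv_a\le-c$ on $\pa\Omega'$ for all these $a$. Let $\zeta_2=x_2$ range over $\overline{\Omega'}$, and let $|\zeta_j|\le1$ for $j\ge3$. By \eqref{dz}, the outward derivatives of $F$ in these variables are negative for small $\tau$.

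Now $N=5$ and $b=\tau^{-2/3}$. At $t_j=\tau$ we have $m_j\ge b\tau^{5/2}=\tau^{11/6}$, while $E_j\le C\tau^2$. So $\pa_{t_j}F>0$ there for all small $\tau$, that is, for all large $b$. Choose $\tau_j$, $j\ge2$, by the second condition in \eqref{tauj}, with $\tau_1=1$. Lemma \ref{A4} applies with
\[
\mathcal M^+=\mathcal P\times\prod_{j\ge2}[\tau_j,\tau],\qquad
\mathcal M^-=[1-\sigma_1,1+\sigma_1]\times\overline{\Omega'}\times\prod_{j\ge2}[\bar\alpha_j-\sigma,\bar\alpha_j+\sigma]\times\prod_{j\ge3}\overline{B_1}.
\]

In both cases we obtain a solution with $k$ layers for every $k\ge2$. The limits \eqref{concl} follow from Theorem \ref{th3}, which is proved below.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th2}}]
For $j\ge2$ write $x_j=\e_j\xi_j$ with $|\xi_j|\le\frac12$. Then $\zeta_2$ is bounded, and $|\zeta_j|=|t_j\xi_j-\xi_{j-1}|\le1$ for $j\ge3$. So these parameters are admissible.

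In (2a) let $q_1=(x_1,\e_1)\in\overline O$ and $S_0=-\nabla\Gamma$. In (2b), $\Pi u_0$ is a nondegenerate critical point of $f$. Indeed, if $f''(\Pi u_0)\dot a=0$, then the derivative of $v_a$ in the direction $\dot a$ solves the linearized equation, so it vanishes and $\dot a=0$. In this case let $O\Subset Y$ be a small ball about $\Pi u_0$, let $q_1=a\in\overline O$, and let $S_0=\nabla f$. In both cases $\deg(S_0,O,0)\ne0$.

With derivatives taken in the variables $(\alpha_i,x_i,\e_i)$ and $a$, set
\[
S=\nabla_{q_1}F,\qquad Q_j=\nabla_{x_j}F,\qquad P_j=\sum_{i\ge j}\pa_{x-x_j,\,i}F\qquad(j\ge2).
\]
If $S$ and all $\pa_{\alpha_j}F$, $Q_j$, $P_j$ vanish, then $\pa_{\e_j}F=0$ by descending induction on $j$. So $dF=0$.

Recall that $\nabla K_j=\eta\nabla h_j$. By $(\mathbb H)$ we have $|\nabla h_j(x)|\le C|x|$, and $\nabla h_j(x)=D^2h_j(0)x+o(|x|)$ as $x\to0$. By Proposition \ref{min} and dominated convergence,
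\[
\int\langle y\rangle^2\big|(W_j^+)^{2p}-V_j^{2p}\big|=o(1).
\]
For $i>j$ we have $|B_i(x-x_j)|\le C\eta\e_i\e_j$, and these terms sum to $o(\eta\e_j^2)$. Hence \eqref{tail}, \eqref{dX} and Lemma \ref{force} give, with positive constants $A_1,A_2$,
\begin{align}
P_j&=m_j\big(\kappa V_{j-1}(\zeta_j)+o(1)\big)-\eta\e_j^2\big(A_1\alpha_j^{2p}\Delta h_j(0)+o(1)\big),\label{P}\\
Q_j&=-\eta\e_j\big(A_2\alpha_j^{2p}D^2h_j(0)\xi_j+o(1)\big)+O\Big(\frac{m_j}{\e_{j-1}}+\frac{m_{j+1}}{\e_j}\Big),\label{Q}
\end{align}
where $m_{k+1}=0$. Likewise, using \eqref{da} in the second case,
\begin{equation}\label{S}
S=\frac\eta{2p}\big(\alpha_1^{2p}S_0+o(1)\big)+O(m_2)\ \text{ in (2a)},\qquad S=S_0+o(1)\ \text{ in (2b)}.
\end{equation}

Suppose that all $P_j$ vanish. Then $m_j\le C\eta\e_j^2$ by \eqref{P}. So the last term in \eqref{Q} is $o(\eta\e_j)$, and $m_2=o(\eta)$ in (2a). For small $\tau$ we conclude that
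\begin{equation}\label{cond}
P_2=\dots=P_k=0\quad\Longrightarrow\quad
\begin{cases}
Q_j\cdot D^2h_j(0)\xi_j<0&\text{if }|\xi_j|=\frac12,\\
S\cdot S_0>0&\text{if }q_1\in\pa O.
\end{cases}
\end{equation}

At $t_j=\tau$ we have $m_j\ge b\tau^{N/2}$ and $\eta\e_j^2\le C\eta\tau^2$. Hence $P_j>0$ there. In (2a) this is arranged by fixing $\tau$ and then taking $\eta_*$ small. In (2b) it holds for all small $\tau$, since $b\tau^{5/2}=\tau^{11/6}$. As in \eqref{tauj}, with $\eta$ in place of $\lambda_j$ and $\tau_1$ a lower bound for $\e_1$, we choose $\tau_j$ so that $P_j<0$ at $t_j=\tau_j$.

Consider the map $(\pa_\alpha F,P,Q,S)$ on the set
\[
|\alpha_j-\bar\alpha_j|\le\sigma,\qquad t_j\in[\tau_j,\tau],\qquad|\xi_j|\le\tfrac12,\qquad q_1\in\overline O.
\]
First deform $Q_j$ linearly to $-D^2h_j(0)\xi_j$ and $S$ to $S_0$, keeping the other components. Then deform $\pa_{\alpha_j}F$ linearly to $\bar\alpha_j-\alpha_j$ and $P_j$ to $t_j-\frac12(\tau_j+\tau)$. By \eqref{aface}, \eqref{cond} and the signs of $P_j$, neither homotopy vanishes on the boundary. The degree of the map is therefore $\pm\deg(S_0,O,0)\ne0$, and $F$ has a critical point. Again \eqref{concl} follows from Theorem \ref{th3}.
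\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th3}}]
Parts (i) and (ii) follow from Propositions \ref{min} and \ref{dead} and from $t_j\in[\tau_j,\tau]$. In the shell in (iii), Lemma \ref{est}(ii) gives $w_j\ge c\e_j^{-\kappa}$. There $w_{j+1}=0$ by \eqref{nest} and $w_{j-1}=0$ by \eqref{supp}. All other layers vanish wherever $w_j>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th4}}]
Fix $j$. As $k\to\infty$, $(x_j,\e_j)$ stays in a compact subset of $\Omega\times(0,\infty)$, and $w_j$ and $\Delta w_j$ stay bounded. Along a diagonal subsequence every layer converges in $C^1_{\rm loc}(\Omega)$. The limits solve \eqref{chain} for all $j\ge1$, and they satisfy \eqref{nest} and (i)--(iii) of Theorem \ref{th3}.

The limiting centres converge to a point $x_\infty\in\Omega$, with $|x_\infty-x_j|\le C\e_j$. By \eqref{nest}, the sums $u_1,u_2$ of the odd and even layers are locally finite away from $x_\infty$, and the convergence is locally uniform there. Since
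\[
\sum_j\int w_j^{2p-1}\le C\sum_j\e_j^\kappa<\infty,
\]
all terms of \eqref{chain} are summable in $L^1_{\rm loc}(\Omega)$. So $(u_1,u_2)$ is a distributional solution in $\Omega$. At each point a component equals a single layer, and $U_{x_j,\e_j}\le C|x-x_\infty|^{-\kappa}$. This gives the pointwise bound. The remaining claims follow from (i) and (iii).
\end{proof}

\appendix
\section{Basic Estimates}

\begin{Lem}\label{A1}
Let $0<t\le\frac12$ and let $\zeta$ lie in a fixed compact set. Put
\[
\phi_1=\langle y\rangle^{-2}\langle ty\rangle^{-N},\qquad\phi_2=\langle y\rangle^{-2}(t+|y-\zeta|)^{-N}.
\]
Then
\begin{gather*}
\|\phi_1\|_{2^\sharp}+\|\phi_2\|_{2^\sharp}\le Ct^{1-\frac N2},\qquad\int\phi_2\le C\log\frac1t,\qquad\int(U\,U_{\zeta,t})^p\le Ct^{\frac N2}\log\frac1t,\\
G*\phi_1\le C\log\frac1t,\qquad G*\phi_2(y)\le C|y-\zeta|^{2-N}\log\frac1t .
\end{gather*}
\end{Lem}

\begin{proof}
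The first three bounds follow by integration in polar coordinates. The function $G*\phi_1$ is largest at the origin, where it is computed in the same way. For the last bound let $\rho=|y-\zeta|$. The region $|z-y|\ge\rho/2$ contributes at most $C\rho^{2-N}\int\phi_2$. In the remaining ball $\phi_2\le C\rho^{-N}$, which contributes at most $C\rho^{2-N}$.
\end{proof}

\begin{Lem}\label{A2}
If $|\varrho|\le CU^{2p-1}$ and $\|\varrho\|_{2^\sharp}=o(1)$, then $\|\varrho\|_1=o(1)$ and $G*|\varrho|=o(1)U$ uniformly in $\R^N$.
\end{Lem}

\begin{proof}
By dominated convergence $\varrho=o(1)$ in $L^1\cap L^N$. Hence $G*|\varrho|=o(1)$ uniformly, which proves the claim for $|y|\le1$. The hypotheses and the conclusion are invariant under the Kelvin transform, which gives the claim for $|y|\ge1$.
\end{proof}

The next lemma is the usual dead core criterion; compare \cite{PS,GGZ,TVY}.

\begin{Lem}\label{A3}
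Let $\gamma>0$ and $\theta=\frac2{2-p}$. Let $v\in H^1(B_\rho(z))$ be continuous and nonnegative, with
\[
\Delta v\ge\gamma v^{p-1}\quad\text{and}\quad v^{2-p}\le\frac{\gamma\rho^2}{\theta(\theta+N-2)}\qquad\text{in }B_\rho(z).
\]
Then $v(z)=0$.
\end{Lem}

\begin{proof}
Let $\bar v=A|y-z|^\theta$, with $A^{2-p}=\gamma/(\theta(\theta+N-2))$. Then $\Delta\bar v=\gamma\bar v^{p-1}$, and $\bar v\ge v$ on the boundary. Testing with $(v-\bar v)^+$ gives $v\le\bar v$.
\end{proof}

Finally, we use a form of Wa\.zewski's principle; see \cite{Con}.

\begin{Lem}\label{A4}
Let $\mathcal M^+$ and $\mathcal M^-$ be finite products of compact smooth manifolds with boundary, with $\pa\mathcal M^-\neq\emptyset$. Let $F\in C^1(\mathcal M^+\times\mathcal M^-)$. Suppose that the outward normal derivative of $F$ is positive on each face coming from $\mathcal M^+$, and negative on each face coming from $\mathcal M^-$. Then $F$ has a critical point.
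\end{Lem}

\begin{proof}
Suppose not. Approximate $-\nabla F$ by a smooth vector field along which $F$ decreases at a rate bounded away from zero. We can arrange that it points strictly inward on the faces of $\mathcal M^+$ and strictly outward on those of $\mathcal M^-$. Every orbit then leaves in finite time through $\mathcal M^+\times\pa\mathcal M^-$. By transversality the exit time is continuous.

Fix an interior point $z\in\mathcal M^+$. Send $\omega\in\mathcal M^-$ to the second coordinate of the exit point of $(z,\omega)$. This is a retraction of $\mathcal M^-$ onto $\pa\mathcal M^-$. No such retraction exists, because the $\mathbb Z_2$ fundamental class of $\pa\mathcal M^-$ is nonzero but vanishes in $\mathcal M^-$.
\end{proof}

\end{document}
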